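\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hm}{\hat{\mathfrak{m}}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\TCD}{\mathsf{TCD}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{ThmA}{Theorem 4.2 \& Theorem 5.1}
\newtheorem*{ThmB}{Theorem 6.1}
\newtheorem*{ThmC}{Theorem 6.2}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Generalized cones as the equality case of synthetic singularity theorems}
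\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the equality cases of the Hawking singularity theorem, of the Bonnet--Myers theorem and of volume comparison at a big bang for Lorentzian length spaces with synthetic timelike Ricci curvature bounded below. The spaces are assumed to be timelike non-branching and infinitesimally Minkowskian, with a time separation that is locally Lipschitz and anti-Lipschitz where it is positive. They need not be manifolds. If a single maximizing geodesic attains the lifetime allowed by the singularity theorem, then the future of the initial set, if connected, is a generalized cone $I\times_fX$ over an $\RCD$ space. All three results rest on a local theorem which says that equality in the Raychaudhuri inequality forces a warped product structure. Its proof replaces the shear tensor by a perturbation argument from optimal transport.
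\end{abstract}

\tableofcontents

\section{Introduction}

Warped products are the spaces on which comparison theorems for Ricci curvature become equalities. In Riemannian geometry this principle underlies the theory of Cheeger and Colding \cite{CC}. For metric measure spaces satisfying the $\RCD$ condition it takes the form of Gigli's splitting theorem \cite{Gig}, Ketterer's maximal diameter theorem \cite{Ket}, and the theorem of De Philippis and Gigli that volume cones are metric cones \cite{DG}; see also \cite{BKMW,GM}.

In General Relativity the corresponding comparison results are singularity theorems. Hawking's theorem bounds the proper time that can elapse to the future of a contracting hypersurface, and the Lorentzian Bonnet--Myers theorem bounds the length of maximizing geodesics. For smooth spacetimes, the extremal cases are warped products by work of Andersson, Galloway and Howard \cite{AGH} and of Graf \cite{Gra}, which builds on the methods of Eschenburg \cite{Esc} and Galloway \cite{Gal}.

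Both the hypotheses and the conclusions of these theorems make sense for the Lorentzian length spaces of \cite{KS}. Alexander, Graf, Kunzinger and S\"amann \cite{AGKS} introduced \emph{generalized cones} $I\times_fX$ over length spaces and proved singularity theorems for them. Cavalletti and Mondino \cite{CM1} then proved sharp Hawking, Bonnet--Myers and Bishop--Gromov theorems under the timelike curvature-dimension condition $\TCD$. Ricci bounds for generalized cones are studied in \cite{CKS,Ket26}. This leaves the question whether generalized cones are the \emph{only} extremal spaces.

Under synthetic \emph{sectional} curvature bounds, rigidity theorems were obtained in \cite{BORS,Ber}. Under Ricci bounds, the localization technique of \cite{CM1,CM2,BM} identifies the reference measure along an extremal family of geodesics. It says nothing about the time separation between points on different geodesics of the family. On a manifold this information comes from the shear term in the Raychaudhuri equation, and on $\RCD$ spaces it comes from the heat flow and the Bochner inequality. None of these tools is available here; the Bochner inequality is posed as an open problem in \cite{Oct}. In this paper we obtain the missing information by applying the shear-free inequality to perturbations of the extremal family.

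\subsection{Main results and outline of the paper}

We work with \emph{$(k,N)$-spaces} (Definition \ref{def-space}). These are globally hyperbolic, timelike non-branching and infinitesimally Minkowskian spaces with timelike Ricci curvature at least $k$ and dimension at most $N$, whose time separation is locally Lipschitz and anti-Lipschitz. The rest of the introduction recalls these notions, and Section \ref{sec-calc} collects the first order calculus that we need.

Sections \ref{sec-cong} to \ref{sec-curv} concern families of geodesics that are the gradient lines of a Lorentzian distance function $b$. We call $b$ a \emph{congruence} and the geodesics its \emph{orbits}.

\begin{ThmA}
Let $f\colon I\to(0,\infty)$ be smooth. Let $b\colon\Omega\to I$ be a congruence in a $(k,N)$-space with expansion $(N-1)\frac{f'}{f}\circ b$, and suppose that $k\ge-(N-1)\frac{f''}{f}\circ b$. Then the time separation and the measure are locally those of a generalized cone with warping function $f$. If $\Omega$ is connected and causally convex and all orbits are defined on $I$, then $\Omega$ is isomorphic to a generalized cone $I\times_fX$. If moreover $X$ is proper, then it is an $\RCD((N-2)\kappa,N-1)$ space for every value $\kappa$ of $ff''-f'^2$.
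\end{ThmA}

A first consequence is a characterization of generalized cones, including those with the warping functions of dust and radiation cosmologies, by their volume growth at the big bang (Corollary \ref{cor-vol}). In Section \ref{sec-sing} we prove a strong maximum principle, and deduce that one extremal geodesic suffices for rigidity in the singularity theorems.

\begin{ThmB}
Let $V$ be an achronal, future timelike complete Borel set with mean curvature at most $H_0$ in a $(K,N)$-space, $K\in\R$. Suppose that the solution of
\[
(N-1)f''+Kf=0,\qquad f(0)=1,\qquad (N-1)f'(0)=H_0
\]
has a first positive zero $\ell$. If some geodesic of length $\ell$ maximizes the time separation from $V$, then the component of $I^+(V)$ containing it is isomorphic to $(0,\ell)\times_fX$. Here $X$ is an $\RCD((N-2)\kappa,N-1)$ space and $\kappa=-\frac{K}{N-1}-\frac{H_0^2}{(N-1)^2}$.
\end{ThmB}

\begin{ThmC}
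A connected $(N-1,N)$-space that contains a maximizing unit speed geodesic defined on $(0,\pi)$ is isomorphic to $(0,\pi)\times_{\sin}X$, where $X$ is an $\RCD(-(N-2),N-1)$ space.
\end{ThmC}

Several ideas in the proofs come from elsewhere. The plan of first controlling a Dirichlet energy along the flow, and only then distances, is Gigli's \cite{Gig}. That the difference of two Busemann functions satisfies an elliptic inequality in divergence form was observed, for smooth spacetimes, in \cite{Qui}. The variational problem in Section \ref{sec-cong} is a logarithmic entropy-transport problem in the sense of \cite{LMS}, and the curvature bound for the fiber uses the two-dimensional localization of \cite{CKS}. The central step is Lemma \ref{lem-main}.

\subsection{Lorentzian length spaces with timelike Ricci curvature bounds}

Throughout, $(M,d,\ll,\le,\tau)$ is a regular, globally hyperbolic Lorentzian length space \cite{KS}, $(M,d)$ is proper, and $\m$ is a Radon measure with full support. We include in global hyperbolicity that $\le$ is a closed partial order and that $J(A,B):=J^+(A)\cap J^-(B)$ is compact for compact $A,B$. Then $\tau$ is finite and continuous. Every point has arbitrarily small causally convex open neighborhoods, and lies in the closure of its chronological future and of its chronological past. Any $x\ll y$ are joined by a \emph{geodesic}, by which we always mean a continuous curve with $\tau(\sigma(r),\sigma(r'))=r'-r$ for $r\le r'$. We write $\tau_p:=\tau(p,\cdot)$. The space is \emph{timelike non-branching} if geodesics that agree on a non-trivial interval agree wherever both are defined.

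A function $u$ is \emph{causal} if it is monotone for $\le$, and \emph{steep} if $u(y)\ge u(x)+\tau(x,y)$ whenever $x\le y$. A geodesic is \emph{calibrated} by a steep function $u$ if $u$ increases at unit rate along it. A concatenation of calibrated geodesics is a calibrated geodesic. A \emph{ray} of $u$ is a maximal calibrated geodesic defined on an open interval. In a timelike non-branching space distinct rays are disjoint.

For a continuous function $k\colon M\to\R$ and $q\in(0,1)$, the condition $\TCD^e_q(k,N)$ of \cite{CM1,BM} is a convexity property of the entropy along timelike optimal transport. For a smooth spacetime with its volume measure it means that $\dim M\le N$ and $\mathrm{Ric}(v,v)\ge k$ for unit timelike $v$. We use it only through the following result. It is due to Cavalletti and Mondino \cite{CM1,CM2} for the time separation from an achronal set and constant $k$, and to Braun and McCann \cite{BM} in general; see also \cite{Br}.

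\begin{thm}[Localization]\label{thm-loc}
Let $M$ be timelike non-branching and satisfy $\TCD^e_q(k,N)$. Let $u$ be a real-valued steep Borel function on a causally convex Borel set, and let $\Tr_u$ be the union of its non-constant calibrated geodesics. Then almost every point of $\Tr_u$ lies on a ray, and there is a disintegration
\[
\m|_{\Tr_u}=\int(\sigma_\alpha)_\#(h_\alpha\dd r)\dd\mathfrak q(\alpha)
\]
over the rays $\sigma_\alpha$. For almost every $\alpha$ the function $y=h_\alpha^{1/(N-1)}$ is positive and continuous, and $(N-1)y''+(k\circ\sigma_\alpha)y\le0$ in the sense of distributions.
\end{thm}

We write $\partial_u$ for differentiation along the rays of $u$, and call $\theta_u:=(\log h_\alpha)'$ the \emph{expansion} of $u$. It satisfies the \emph{Raychaudhuri inequality}
\begin{equation}\label{eq-ray}
\theta_u'+\frac{\theta_u^2}{N-1}+k\le0 .
\end{equation}
By Sturm comparison, $\theta_u\ge-C$ at points whose ray continues to the future for a fixed time inside a fixed compact set. Likewise $\theta_u\le C$ if it continues to the past.

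Next we recall the calculus of \cite{Oct}. A \emph{test plan} is a probability measure on left-continuous causal paths $c\colon[0,1]\to M$ whose time marginals are bounded by a fixed multiple of $\m$. The \emph{maximal weak subslope} $|d\vphi|$ of a causal function $\vphi$ is the a.e.\ largest function such that $(\vphi\circ c)'\ge|d\vphi|(c)\,|\dot c|$ a.e.\ along almost every path of every test plan. Here $|\dot c|(t)=\lim_{h\searrow0}\tau(c(t),c(t+h))/h$. The subslope is positively homogeneous, superadditive and local, so it is also defined for continuous locally causal functions on open sets. Steep functions satisfy $|d\vphi|\ge1$. The space is \emph{infinitesimally Minkowskian} if for all causal $\vphi,\psi$
\begin{equation}\label{eq-par}
2|d\vphi|^2+2|d(\vphi+\psi)|^2=|d\psi|^2+|d(2\vphi+\psi)|^2\qquad\text{a.e.}
\end{equation}

\begin{defi}\label{def-space}
Let $2<N<\infty$. We call $M$ a \emph{$(k,N)$-space} if the following hold.
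\begin{enumerate}[label=(A\arabic*)]
\item $M$ is timelike non-branching and satisfies $\TCD^e_q(k,N)$ for some $q$.
\item $M$ is infinitesimally Minkowskian.
\item Every chronologically related pair has a neighborhood in $M\times M$ and a constant $\Lambda$ such that, for $(p,x)$ and $(p',x')$ in this neighborhood,
\begin{align*}
|\tau(p',x')-\tau(p,x)|&\le\Lambda\,(d(p,p')+d(x,x')),\\
\tau(p',x')-\tau(p,x)&\ge\Lambda^{-1}(d(p,p')+d(x,x'))\quad\text{if }p'\le p,\ x\le x'.
\end{align*}
\end{enumerate}
\end{defi}

Smooth globally hyperbolic spacetimes with $\dim M\le N$ and timelike Ricci curvature at least $k$ are $(k,N)$-spaces. Timelike non-branching is also assumed in the singularity theorem of \cite{CM1}. Condition (A2) excludes Finsler spacetimes. The second inequality in (A3) is the anti-Lipschitz property of \cite{CGM,SV}; a related condition appears in \cite{Br}.

\subsection{Generalized cones}

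Let $I$ be an open interval and $f\colon I\to(0,\infty)$ smooth. We write $\vartheta:=(N-1)f'/f$ and call a primitive $\xi$ of $1/f$ \emph{conformal time}. Let $\T(t,t',\rho)$ be the time separation from $(t,0)$ to $(t',\rho)$ in the surface $I\times_f\R$, with metric $-dt^2+f^2d\rho^2$. This function is continuous and even in $\rho$. It is positive precisely when $|\rho|<\xi(t')-\xi(t)$, and there it is smooth and strictly decreasing in $|\rho|$.

Let $(X,d_X)$ be a length space in which points at distance less than $\int_I1/f$ are joined by minimizing curves. By fiber independence and the description of causal futures in \cite[Sec.~3]{AGKS}, the generalized cone $I\times_fX$ is given by
\begin{equation}\label{eq-cone}
\begin{gathered}
\tau((t,z),(t',z'))=\T(t,t',d_X(z,z')),\\
(t,z)\le(t',z')\iff d_X(z,z')\le\xi(t')-\xi(t).
\end{gathered}
\end{equation}
In particular it satisfies (A3) for the product metric. Given a measure $\n$ on $X$, we equip the cone with $f^{N-1}dt\otimes\n$. An \emph{isomorphism} is a homeomorphism preserving $\le$, $\tau$ and the measure.

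\section{Differentiation along rays}\label{sec-calc}

From now on $M$ is a $(k,N)$-space. For $U\subseteq M$ open, let $\Lc(U)$ be the algebra of continuous functions that locally satisfy $|\vphi(y)-\vphi(x)|\le\Lambda d(x,y)$ for $x\le y$. We call $\vphi\in\Lc(U)$ \emph{temporal} if it also locally satisfies $\vphi(y)-\vphi(x)\ge\Lambda^{-1}d(x,y)$ for $x\le y$.

\begin{rem}\label{rem-temp}
By (A3), $\tau_p$ and $-\tau(\cdot,p)$ are temporal where they do not vanish. Hence geodesics whose pairs of endpoints lie in a compact subset of $\{\tau>0\}$ are equi-Lipschitz. More generally, suppose that for every $x\in U$ there is $y$ in a fixed compact set $B$ with $\tau(x,y)\ge\delta$ and
\[
\vphi(x')-\vphi(x)\le\tau(x,y)-\tau(x',y)\qquad\text{for all }x'\in U\cap I^-(y).
\]
Then $\vphi$ is locally Lipschitz and temporal, with local constants that depend only on $B$ and $\delta$. The time-dual statement holds as well.
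\end{rem}

\begin{lem}\label{lem-sub}
Let $u$ be as in Theorem \ref{thm-loc} and let $\vphi\in\Lc(U)$ be causal. Then $\partial_u\vphi\ge|d\vphi|$ a.e.\ on $\Tr_u\cap U$. In particular $|d\tau_p|=1$ a.e.\ on $I^+(p)$.
\end{lem}
\begin{proof}
Let $S$ be the set of points whose ray continues for time $2\delta$ in both directions inside a given compact subset of $U$. Translate $\m|_S$ along the rays by $t\delta$, $t\in[0,1]$. The expansion is bounded along the way, so after normalization this defines a test plan. Countably many such plans cover almost all of $\Tr_u\cap U$.
\end{proof}

The next two lemmas adapt results of \cite{Oct} to the class $\Lc$.

\begin{lem}\label{lem-g}
There is a local, symmetric, bilinear map $(\vphi,\psi)\mapsto g(d\vphi,d\psi)\in L^\infty_{\mathrm{loc}}(U)$ on $\Lc(U)$ with $g(d\vphi,d\vphi)=|d\vphi|^2$ for causal $\vphi$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
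\item Locally $|g(d\vphi,d\psi)|\le C\Lambda_\vphi\Lambda_\psi$, where $\Lambda_\vphi,\Lambda_\psi$ are the constants in the definition of $\Lc$.
\item The chain rule holds for $C^1$ functions of finitely many elements of $\Lc(U)$.
\item If $\vphi$ is temporal, then $g(d\vphi,d\psi)^2\ge|d\vphi|^2g(d\psi,d\psi)$. If in addition $\psi$ is causal, then $g(d\vphi,d\psi)\ge|d\vphi||d\psi|$.
\end{enumerate}
\end{lem}
\begin{proof}
Work on a small open set on which some $\tau_p$ is temporal. For $\vphi\in\Lc$ the functions $C\Lambda_\vphi\tau_p\pm\vphi$ are causal, and by superadditivity their subslopes are at most $2C\Lambda_\vphi$. Thus $\Lc$ is spanned by its cone of causal elements, and $|d\cdot|^2$ is finite on this cone. By \eqref{eq-par}, its second difference in a direction $\vphi$ equals $2|d\vphi|^2$ at every point of the cone. Expanding the second difference in the direction $\vphi+\psi$ shows that the mixed differences are constant too. So the polarization of $|d\cdot|^2$ is biadditive. It is non-negative on the cone, hence homogeneous, and it extends bilinearly to $\Lc$. The above bound gives (i).

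On a small open set, a $C^1$ function of $\vphi_1,\dots,\vphi_n$ differs from an affine one by a function with small constant $\Lambda$. So (ii) follows from (i). Superadditivity gives the second claim in (iii). It also shows that $\eps\mapsto|d(\vphi+\eps\psi)|$ is concave near $0$, which gives the first.
\end{proof}

Thus $g$ has signature $(+,-,\dots,-)$, possibly degenerate. Given a temporal function $b$ with $|db|=1$, set
\[
|\nabla\vphi|^2:=g(db,d\vphi)^2-g(d\vphi,d\vphi),\qquad \|d\vphi\|^2:=g(db,d\vphi)^2+|\nabla\vphi|^2 .
\]
Both forms are positive semidefinite by (iii), so
\begin{equation}\label{eq-cs}
|g(d\vphi,d\psi)-g(db,d\vphi)g(db,d\psi)|\le|\nabla\vphi||\nabla\psi|,\qquad|g(d\vphi,d\psi)|\le\|d\vphi\|\|d\psi\| .
\end{equation}
If $\vphi$ is temporal, $|d\vphi|=1$ and $G:=g(db,d\vphi)\ge1$, then $e=\vphi-b$ satisfies
\begin{equation}\label{eq-G}
-g(de,de)=2(G-1),\qquad|\nabla e|^2=G^2-1,\qquad\|de\|^2=2G(G-1).
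\end{equation}

\begin{lem}\label{lem-der}
Let $u$ be as in Theorem \ref{thm-loc}. Let $\vphi$ be steep and temporal on $U$ and equal to $u$ on a measurable set $S\subseteq\Tr_u\cap U$. Then $|d\vphi|=1$ and $\partial_u\eta=g(d\vphi,d\eta)$ a.e.\ on $S$, for all $\eta\in\Lc(U)$.
\end{lem}
\begin{proof}
We have $\partial_u\vphi=1$ a.e.\ on $S$. Locally, Lemma \ref{lem-sub} gives $1+\eps\,\partial_u\eta\ge|d(\vphi+\eps\eta)|$ for small $\eps$ of either sign. At $\eps=0$ equality holds because $\vphi$ is steep. Now differentiate in $\eps$.
\end{proof}

We record two more consequences of the disintegration. Let $0\le\eta\in\Lc(U)$ have compact support. Suppose that $\theta_u$ is bounded below on $\{\eta>0\}$, and that almost every ray meeting this set eventually leaves the support of $\eta$. Integration by parts along the rays produces boundary terms only at initial points, so
\begin{equation}\label{eq-ibp}
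-\int_{\Tr_u}\partial_u\eta\dd\m\ge\int_{\Tr_u}\theta_u\eta\dd\m .
\end{equation}
Under the time-dual hypotheses the reverse inequality holds.

Secondly, $\partial_u$ is \emph{closed}. Suppose that functions $\vphi_n$ are locally absolutely continuous on almost every ray in $U$, that they converge in $L^2_{\mathrm{loc}}$ to a continuous function $\vphi$, and that $\partial_u\vphi_n$ is bounded in $L^2_{\mathrm{loc}}$. Then $\vphi$ is locally absolutely continuous on almost every ray in $U$, and $\partial_u\vphi_n\to\partial_u\vphi$ weakly. This follows from Mazur's lemma and Fubini's theorem.

\section{Congruences of extremal expansion}\label{sec-cong}

\begin{defi}
A \emph{congruence} is a continuous steep function $b$ on an open set $\Omega\subseteq M$ with the following property. For every point of $\Omega$ there are a neighborhood, a number $\delta>0$ and a compact subset of $\Omega$ that contains, for each $x$ in the neighborhood, a calibrated geodesic $\sigma\colon[-\delta,\delta]\to\Omega$ with $\sigma(0)=x$.
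\end{defi}

A congruence is temporal by Remark \ref{rem-temp}. By non-branching, each $x\in\Omega$ lies on a unique maximal calibrated geodesic in $\Omega$, its \emph{orbit}. We write $(t,x)$ for the point of this orbit at which $b=t$, if there is one. Limits of calibrated geodesics are calibrated, so the orbits form a continuous local flow. Hence $(t,x)$ is defined on an open set and depends continuously on $t$ and $x$. A \emph{box} is an open set $I'\times Z=\{(t,z):t\in I',z\in Z\}$, where $I'$ is an open interval and $Z$ is a relatively open subset of a level set whose orbits are defined on $I'$.

Apply Theorem \ref{thm-loc} to $b$ on small causally convex open sets. The expansion $\theta_b$ is locally bounded, $|db|=1$, and $\theta_b$ is characterized by
\begin{equation}\label{eq-theta}
-\int g(db,d\eta)\dd\m=\int\theta_b\,\eta\dd\m\qquad\text{for compactly supported }\eta\in\Lc(\Omega).
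\end{equation}

\begin{defi}
A congruence $b\colon\Omega\to I$ is \emph{$f$-extremal} if $\theta_b=\vartheta\circ b$ a.e.\ and $k\ge-(N-1)\frac{f''}{f}\circ b$ on $\Omega$.
\end{defi}

For such $b$ equality holds in \eqref{eq-ray}. The measure $\hm:=f(b)^{1-N}\m$ is invariant under the flow, so on every box it has the form $dt\otimes\n$.

For the rest of this section we fix an $f$-extremal congruence and a box $W=I'\times Z$ that is contained in a causally convex open subset of $\Omega$. We also fix $p\in M$ and write $Y:=\partial_{\tau_p}$. For a function $w$ on $W$ put $w^t(x):=w(t,x)$, which is constant along orbits. The following result says that the flow rescales spatial gradients exactly as in a warped product. It takes the place of the vanishing of the shear.

\begin{prop}\label{prop-key}
Let $w\in\Lc(W)$. For almost every $t\in I'$, the function $w^t$ is locally absolutely continuous on almost every ray of $\tau_p$ in $W\cap\{b\ne t\}$, and
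\begin{equation}\label{eq-key}
|Yw^t|(x)\le\frac{f(t)}{f(b(x))}\,|\nabla w|(t,x)\,|\nabla\tau_p|(x)\qquad\text{for a.e.\ }x\in W\cap I^+(p).
\end{equation}
\end{prop}

We first prove an integrated estimate. Fix $z_0\in Z$ and $t_0<t_1$ in $I'$. Choose compact neighborhoods $A=I_0\times Z_1$ of $(t_0,z_0)$ and $B=I_1\times Z_1$ of $(t_1,z_0)$ in $W$, so small that $\tau>0$ on $A\times B$. Let $Z_0\ni z_0$ be open with closure in the interior of $Z_1$. Let $a_0\ge0$ be smooth, supported in the interior of $I_0$, with $\int a_0^4=1$. Choose $0\le a\in\Lc(W)$ supported in $A$ with $a=a_0\circ b$ on $I'\times Z_0$. For a continuous function $\omega$ on $W$ set
\[
\E(\omega):=\int_{I^+(p)}a^4f(b)^2\,\frac{(Y\omega)^2}{|\nabla\tau_p|^2}\dd\hm\qquad(0/0:=0)
\]
if $\omega$ is locally absolutely continuous on almost every ray of $\tau_p$ in $\{a>0\}$, and $\E(\omega):=\infty$ otherwise. Since $Y$ is closed, $\E$ is lower semicontinuous under uniform convergence.

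\begin{lem}\label{lem-main}
Let $0\le w\in\Lc(W)$ have compact support in $I_1\times Z_0$, and let $\omega(x):=\big(\int w(t,x)^4\dd t\big)^{1/4}$. Then
\[
\E(\omega)\le\mathcal J:=\int_{\{w>0\}}\frac{w^2}{\omega^2}\,f(b)^2|\nabla w|^2\dd\hm .
\]
\end{lem}
\begin{proof}
We may assume $w\not\equiv0$. The function
\[
c(x,y):=b(y)-b(x)-\tau(x,y)
\]
is non-negative on $A\times B$, and vanishes precisely when $x$ and $y$ lie on the same orbit. We perturb the congruence with a parameter $s>0$. Constants $C$ do not depend on $s$.

\emph{Step 1: A transport problem.} Minimize
\[
\int a^4e^{-v_0}\dd\hm+\int w^4e^{-v_1}\dd\hm
\]
over $(v_0,v_1)\in C(A)\times C(B)$ with $v_0(x)+v_1(y)\le c(x,y)/s$. Replacing each function in turn by the largest one that the constraint allows does not increase the functional, and makes a minimizing sequence equicontinuous. The sequence is then bounded below because the functional is bounded along it, and bounded above by the constraint. So there is a minimizer for which $\vphi_0:=b+sv_0$ and $\vphi_1:=b-sv_1$ satisfy
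\[
\vphi_0(x)=\min_{y\in B}\big(\vphi_1(y)-\tau(x,y)\big),\qquad\vphi_1(y)=\max_{x\in A}\big(\vphi_0(x)+\tau(x,y)\big).
\]
These formulas extend $\vphi_0$ and $\vphi_1$, and with them $v_0$ and $v_1$, to neighborhoods of $A$ and $B$. There the $\vphi_i$ are steep, and by Remark \ref{rem-temp} they are temporal uniformly in $s$.

The constraint set has non-empty interior. The Lagrange multiplier theorem therefore gives a measure $\pi\ge0$ on $A\times B$, concentrated on $\{v_0(x)+v_1(y)=c(x,y)/s\}$, whose marginals are $\rho_0\hm$ and $\rho_1\hm$ with
\[
\rho_0:=a^4e^{-v_0},\qquad\rho_1:=w^4e^{-v_1}.
\]
Since $e^{-v_0(x)}\le e^{v_1(y)}$ holds $\pi$-a.e., integration against $\pi$ gives the first of the bounds
\begin{equation}\label{eq-L2}
\int a^4e^{-2v_0}\dd\hm\le\int w^4\dd\hm,\qquad\int w^4e^{-2v_1}\dd\hm\le\int a^4\dd\hm ,
\end{equation}
and the second is symmetric.

\emph{Step 2: The limit $s\to0$.} Put $\rho_0^*:=a^4\omega^2$ and $\rho_1^*:=w^4/\omega^2$, with $\rho_1^*=0$ where $\omega=0$. We claim that
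\begin{equation}\label{eq-conv}
\sqrt{\rho_i}\to\sqrt{\rho_i^*}\ \text{ in }L^2(\hm),\qquad\frac1s\int c\dd\pi\to0 .
\end{equation}
The functional
\[
S(\rho_0,\rho_1):=\int\rho_0\log\frac{\rho_0}{a^4}\dd\hm+\int\rho_1\log\frac{\rho_1}{w^4}\dd\hm
\]
is bounded below and weakly lower semicontinuous. We have $S(\rho_0,\rho_1)=-s^{-1}\int c\dd\pi\le0$ and $S(\rho_0^*,\rho_1^*)=0$. In particular $\int c\dd\pi\le Cs$, so every weak limit of $\pi$ is concentrated on $\{c=0\}$. By \eqref{eq-L2} its marginals have densities, and these have the same integral $\bar\rho(z)$ along almost every orbit. Lower semicontinuity and Jensen's inequality along the orbits give $2\int\bar\rho\log(\bar\rho/\omega^2)\dd\n\le0$, hence $\int\bar\rho\dd\n\le\int\omega^2\dd\n$. So the total mass $|\pi|$ satisfies $\limsup|\pi|\le\int\omega^2\dd\n$.

Both $\rho_0^*$ and $\rho_1^*$ have integral $\omega^2$ along orbits, so they admit a coupling on $\{c=0\}$. Integrating the constraint against it yields
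\[
\sum_i\int\rho_i^*\log\frac{\rho_i^*}{\rho_i}\dd\hm=S(\rho_0^*,\rho_1^*)+\sum_i\int v_i\rho_i^*\dd\hm\le0 .
\]
Since $r\log(r/r')-r+r'\ge(\sqrt r-\sqrt{r'})^2$, it follows that
\[
\sum_i\int\big(\sqrt{\rho_i}-\sqrt{\rho_i^*}\big)^2\dd\hm\le2\Big(|\pi|-\int\omega^2\dd\n\Big).
\]
This proves the first part of \eqref{eq-conv}. The second follows from $\liminf S(\rho_0,\rho_1)\ge S(\rho_0^*,\rho_1^*)=0$.

\emph{Step 3: The Raychaudhuri inequality for the perturbed rays.} On $J(A,B)\subseteq\Omega$ define
\[
u(x):=\min\{\vphi_1(y)-\tau(x,y):y\in B,\ x\le y\}.
\]
This function is lower semicontinuous and steep. It equals $\vphi_0$ on $A$ and $\vphi_1$ on $B$, and $u(y)-u(x)=\tau(x,y)$ holds $\pi$-a.e. The marginals of $\pi$ are absolutely continuous. Hence for $\pi$-a.e.\ $(x,y)$ both points lie on one ray $\sigma$ of $u$, and $\Tr_u$ contains almost all of $\{a>0\}\cup\{w>0\}$. Put $\Theta:=f(b)^2(\theta_u-\vartheta(b))$. We claim that
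\begin{equation}\label{eq-Theta}
\Theta(y)\le\Theta(x)+Cc(x,y)\qquad\text{for $\pi$-a.e.\ }(x,y).
\end{equation}
Parametrize $\sigma$ so that $\sigma(b(x))=x$. Between $x$ and $y$, steepness of $b$ gives $0\le b(\sigma(t))-t\le c(x,y)$. Hence $k(\sigma(t))\ge-(N-1)f''(t)/f(t)-Cc(x,y)$. By \eqref{eq-ray}, $\lambda(t):=\theta_u(\sigma(t))-\vartheta(t)$ satisfies
\begin{equation}\label{eq-ric}
(f^2\lambda)'\le-\frac{f^2\lambda^2}{N-1}+Cc(x,y).
\end{equation}
Integration gives \eqref{eq-Theta}, except that in $\Theta(y)$ the functions $f$ and $\vartheta$ are evaluated at $b(y)-c(x,y)$. Since $\tau$ has a positive lower bound on $A\times B$, we have $\theta_u(x)\ge-C$ and $\theta_u(y)\le C$. If $\theta_u(y)$ is below a suitable negative constant, then \eqref{eq-Theta} is therefore trivial. Otherwise $\theta_u(y)$ is bounded, and the change of argument costs at most $Cc(x,y)$. This proves the claim.

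Let $\alpha_0:=a^4f(b)^{3-N}$, $\alpha_1:=w^4f(b)^{3-N}$ and $\eta_i:=\alpha_ie^{-v_i}$, so that $\eta_i\m=f(b)^2\rho_i\hm$. By the chain rule $d\eta_i$ vanishes on $\{\eta_i=0\}$. Almost every ray that meets $\{a>0\}$ goes on to $B$, and almost every ray that meets $\{w>0\}$ comes from $A$. Apply Lemma \ref{lem-der} and \eqref{eq-ibp} with its time dual, and subtract \eqref{eq-theta}. This gives
\[
-s\int g(dv_0,d\eta_0)\dd\m\ge\int\Theta\rho_0\dd\hm,\qquad s\int g(dv_1,d\eta_1)\dd\m\le\int\Theta\rho_1\dd\hm .
\]
By \eqref{eq-Theta} and \eqref{eq-conv} we conclude that
\begin{equation}\label{eq-core}
\sum_i\int g(dv_i,d\eta_i)\dd\m\le\frac Cs\int c\dd\pi=o(1).
\end{equation}

\emph{Step 4: The energy estimate.} On $\{\eta_i>0\}$ we have $|d\vphi_i|=1$ and $1\le G_i:=g(db,d\vphi_i)\le C$. Set
\[
\nu_i:=\frac{db+d\vphi_i}{\sqrt{2+2G_i}},\qquad\Gamma_i:=g(\nu_i,\cdot)\otimes g(\nu_i,\cdot)-g .
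\]
The form $\Gamma_i$ is positive semidefinite by Lemma \ref{lem-g}(iii). By \eqref{eq-G},
\begin{equation}\label{eq-Gam}
\big|\Gamma_i(d\psi,d\psi)-|\nabla\psi|^2\big|\le C\sqrt{G_i-1}\,\|d\psi\|^2 .
\end{equation}
Moreover $g(\nu_i,dv_i)=0$, so $g(dv_i,d\eta_i)=\eta_i\,\Gamma_i(dv_i,dv_i-d\log\alpha_i)$. Define $P_i,R_i\ge0$ by
\begin{align*}
P_i^2&:=\int\eta_i\,\Gamma_i(dv_i,dv_i)\dd\m=\frac2{s^2}\int\eta_i(G_i-1)\dd\m,\\
R_i^2&:=\int\eta_i\,\Gamma_i(d\log\alpha_i,d\log\alpha_i)\dd\m .
\end{align*}
Then \eqref{eq-core} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq-PR}
P_0^2+P_1^2\le P_0R_0+P_1R_1+o(1).
\end{equation}
The integrands of $R_0^2$ and $R_1^2$ are at most $Ca^2e^{-v_0}$ and $Cw^2e^{-v_1}$, so they are bounded in $L^2$ by \eqref{eq-L2}. Hence the $R_i$ are bounded, and so are the $P_i$. It follows that $G_i\to1$ in measure on $\{\rho_i^*>0\}$. By \eqref{eq-conv}, \eqref{eq-Gam} and uniform integrability,
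\[
R_i^2\to\int\rho_i^*f(b)^2|\nabla\log\alpha_i|^2\dd\hm .
\]
On $I'\times Z_0$, which contains $\{\rho_0^*>0\}$, the weight $\alpha_0$ is a function of $b$. So $R_0\to0$. Also $R_1^2\to16\mathcal J$, and \eqref{eq-PR} gives $\limsup P_0^2\le4\mathcal J$.

The functions $\omega_s:=e^{-v_0/2}$ converge to $\omega$ in $L^2(a^4\hm)$ by \eqref{eq-conv}. By \eqref{eq-G}, $\|d\omega_s\|$ is bounded in this space and
\[
\int a^4f(b)^2\frac{2}{1+G_0}|\nabla\omega_s|^2\dd\hm=\frac{P_0^2}4 .
\]
A weak limit $H$ of $|\nabla\omega_s|$ therefore satisfies $\int_{\{\omega>0\}}a^4f(b)^2H^2\dd\hm\le\mathcal J$. By Lemma \ref{lem-der} and \eqref{eq-cs},
\[
|Y\omega_s-(Yb)\,\partial_b\omega_s|\le|\nabla\tau_p||\nabla\omega_s| .
\]
Since $Y$ and $\partial_b$ are closed and $\partial_b\omega=0$, we obtain $|Y\omega|\le|\nabla\tau_p|H$ on $I^+(p)\cap\{a>0\}$. Finally $Y\omega=0$ a.e.\ on $\{\omega=0\}$. Hence $\E(\omega)\le\mathcal J$.
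\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
By a countable covering and time reversal, it suffices to consider $t$ in the interior of $I_1$ and $x$ in the interior of $I_0\times Z_0$.

Let $v=\zeta^2\psi$, where $\psi\in\Lc(W)$ is positive and $\zeta$ is Lipschitz with compact support in $I_1\times Z_0$. Then $|\nabla v|^2\le Cv$. We claim that
\begin{equation}\label{eq-slice}
\E(v^t)\le f(t)^2\int|\nabla v|^2(t,z)\dd\n(z)
\end{equation}
at every Lebesgue point $t$ of the right hand side. Apply Lemma \ref{lem-main} to $\chi(b)v$, where $\chi$ is smooth and $\chi^4$ is a mollifier concentrating at $t$. The corresponding $\omega$ converges uniformly to $v^t$, and
\[
\mathcal J=\int\chi(b)^4\frac{v^2}{\omega^2}f(b)^2|\nabla v|^2\dd\hm .
\]
On the orbits with $v^t\ge\eps$ we have $v/\omega\to1$ uniformly on the support of $\chi(b)$. The other orbits eventually contribute at most $C\eps$, because $\int\chi^4v^2\dd t\le\omega^2$ on each orbit. Lower semicontinuity of $\E$ gives \eqref{eq-slice}.

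Taking $\psi=1$ and $\psi=e^w$ shows that $w^t$ is locally absolutely continuous along almost every ray in $\{a>0,\ \zeta^t\ne0\}$. Now take $\psi=2+\cos jw$ and $\psi=2+\sin jw$ with $j\in\mathbb N$. Add the two inequalities, divide by $j^2$ and let $j\to\infty$. By Fatou's lemma, for almost every $t$,
\[
\int_{I^+(p)}a^4(\zeta^t)^4f(b)^2\frac{(Yw^t)^2}{|\nabla\tau_p|^2}\dd\hm\le\int a^4(\zeta^t)^4f(t)^2|\nabla w|^2(t,\cdot)\dd\hm .
\]
The exceptional set of $t$ does not depend on $a_0$. Letting $a_0$ vary, and $\zeta$ run through a countable dense family, we obtain the inequality between the integrands. This is \eqref{eq-key}.
\end{proof}

\section{Extremal congruences as generalized cones}\label{sec-cone}

Let $b\colon\Omega\to I$ be $f$-extremal. For $x\ll y$ in $\Omega$ we have $0<\tau(x,y)\le b(y)-b(x)$. So there is a unique $D(x,y)\ge0$ with
\[
\tau(x,y)=\T(b(x),b(y),D(x,y)),
\]
and $D$ is continuous. We show that it depends only on the orbits of $x$ and $y$.

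\begin{lem}\label{lem-strip}
Let $W=I'\times Z$ be as in Section \ref{sec-cong}, and let $W'\subseteq W$ be open and causally convex. If $x\ll y$ in $W'$ and $t,t'\in I'$, then both $\tau((t,x),(t',y))$ and $\tau((t,y),(t',x))$ are at least $\T(t,t',D(x,y))$.
\end{lem}
\begin{proof}
Put $p:=x$. Along a ray $\sigma$ of $\tau_p$ in $W'$ define $\rho$, up to a constant, by
\[
\rho'=\frac{\sqrt{((b\circ\sigma)')^2-1}}{f(b\circ\sigma)} .
\]
On almost every ray this equals $|\nabla\tau_p|/f(b)$ a.e., by Lemma \ref{lem-der}. The curve $(b\circ\sigma,\rho)$ is timelike with unit speed in $I\times_f\R$. Its length is at most the time separation of its endpoints, so
\begin{equation}\label{eq-rho}
\rho(r_2)-\rho(r_1)\le D(\sigma(r_1),\sigma(r_2))\qquad\text{for }r_1<r_2 .
\end{equation}

Let $o$ range over a countable dense subset of $M$ and $\eps$ over the positive rationals. Choose $\chi$ smooth and non-decreasing, zero near $0$, with $\chi'=1$ on $[\eps,\infty)$. Then $w:=\chi\circ\tau_o$ lies in $\Lc(M)$, is causal, and satisfies
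\[
\partial_bw=\sqrt{\chi'(\tau_o)^2+|\nabla w|^2}\qquad\text{a.e.\ on }W.
\]
Since $\hm=dt\otimes\n$, a null subset of $W$ contains $(t,\sigma(r))$ only for a null set of $(t,r)$, for almost every ray $\sigma$. By Proposition \ref{prop-key} and Fubini's theorem, for almost every $\sigma$ and all $o,\eps$ we can therefore write
\[
w(t,\sigma(r))=F(t,\rho(r))
\]
with $F$ locally Lipschitz. If $\rho$ is not constant, then a.e.\ on this strip in $I\times_f\R$
\[
F_t\ge|F_\rho|/f,\qquad\text{and}\qquad F_t\ge\sqrt{1+F_\rho^2/f^2}\ \text{ on }\{F>\chi(\eps)\}.
\]
Integrate along almost all $\rho$-translates of a timelike geodesic of the strip and use continuity. This shows that $F$ is non-decreasing along the geodesic, and grows at least at unit rate once it exceeds $\chi(\eps)$. If $\rho$ is constant, the same holds because the orbits are geodesics.

Let $r_1,r_2$ be parameters in either order, and let $\T(t,t',\rho(r_2)-\rho(r_1))>0$. We have shown that for $o\ll(t,\sigma(r_1))$
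\[
\tau_o(t',\sigma(r_2))\ge\tau_o(t,\sigma(r_1))+\T(t,t',\rho(r_2)-\rho(r_1)).
\]
Let $o\to(t,\sigma(r_1))$ and use \eqref{eq-rho}. This proves the assertion for all pairs of points on almost every ray of $\tau_p$. Such pairs approximate $(x,y)$, so the lemma follows by continuity.
\end{proof}

\begin{thm}\label{thm-cone}
Let $b\colon\Omega\to I$ be an $f$-extremal congruence in a $(k,N)$-space.
\begin{enumerate}[label=(\roman*)]
\item Every point of $\Omega$ lies in a box $I''\times X$ on which \eqref{eq-cone} holds for a metric $d_X$, and on which $\m=f^{N-1}dt\otimes\n$.
\item Suppose that $\Omega$ is connected and causally convex and that all orbits are defined on $I$. Then $\Omega$ is isomorphic to a generalized cone $I\times_fX$ over a locally compact length space, and $b$ corresponds to the time coordinate.
\end{enumerate}
\end{thm}
\begin{proof}
In case (i) choose $W'\subseteq W$ as in Lemma \ref{lem-strip} around the given point, and then a box $I''\times X\subseteq W'$ containing it. In case (ii) take all three sets equal to $\Omega$. The claim about the measure is already known. Put $L:=\int_{I''}1/f$.

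Call $z,z'\in X$ \emph{related} if $(t,z)\ll(t',z')$ for some $t,t'\in I''$. By Lemma \ref{lem-strip} this relation is symmetric. The lemma also shows that $D((t,z),(t',z'))$ does not increase if $t,t'$ are changed or $z,z'$ are interchanged. So it is a symmetric continuous function $D(z,z')<L$ on the open set of related pairs. For related $z,z'$ we get
\[
\tau((t,z),(t',z'))=\T(t,t',D(z,z'))\qquad\text{for all }t,t'\in I''.
\]
If $D(z,z')=0$, then $(t,z)\le(t,z')\le(t,z)$ because $\le$ is closed, so $z=z'$.

Let $D_1=D(z,z')$ and $D_2=D(z',z'')$ be positive with $D_1+D_2<L$. Choose a timelike geodesic of $I''\times_f\R$ through points $(t,0)$, $(t',D_1)$, $(t'',D_1+D_2)$. The reverse triangle inequality in $M$ gives
\[
\tau((t,z),(t'',z''))\ge\T(t,t'',D_1+D_2)>0 .
\]
So $z$ and $z''$ are related and $D(z,z'')\le D_1+D_2$.

In case (i), shrink $X$ until all pairs are related with $D<L/2$, and set $d_X:=D$. In case (ii), let $d_X$ be the infimum of $\sum D(z_i,z_{i+1})$ over chains of related points. It is finite because $X$ is connected. By the previous paragraph it equals $D$ on related pairs and is at least $L$ on all others. In both cases the formula for $\tau$ in \eqref{eq-cone} follows. So does the formula for $\le$, because $x\le y$ holds if and only if $x\ll(t,y)$ for all $t>b(y)$.

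The metric $d_X$ is continuous, and small $d_X$-balls lie in small causal diamonds. Hence $d_X$ induces the topology of $X$. In case (ii), let $(t',z')$ lie on a geodesic from $(t,z)$ to $(t'',z'')$. The reverse triangle inequality in $I\times_f\R$ gives $d_X(z,z')+d_X(z',z'')\le d_X(z,z'')$. So geodesics project to minimizing curves. Thus related points are joined by minimizing curves, and $X$ is a length space.
\end{proof}

Our first application concerns volume comparison at a big bang. The model for $b$ is the cosmological time function \cite{AGH2} of a spatially closed universe. The hypotheses on $f$ hold for $t$, $t^{2/3}$ and $t^{1/2}$, the warping functions of Milne, dust and radiation cosmologies.

\begin{cor}\label{cor-vol}
Let $f\colon(0,R)\to(0,\infty)$ be smooth, with $f^{N-1}$ integrable and $f^{-2}$ not integrable at $0$. Let $\Omega$ be a connected, causally convex open set of finite measure. Let $b\colon\Omega\to(0,R)$ be continuous, proper and steep, with $k\ge-(N-1)\frac{f''}f\circ b$. Suppose that every point of $\Omega$ is the future endpoint of a calibrated geodesic on which $\inf b=0$. Then
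\[
v(r):=\m(\{b<r\})\Big/\int_0^rf^{N-1}
\]
is non-increasing. If $v(r)=v(R)$ for some $r<R$, then $\Omega$ is isomorphic to $(0,R)\times_fX$ with $X$ compact.
\end{cor}
\begin{proof}
Every ray starts at $b=0$, and \eqref{eq-ric} holds along almost every ray with $c=0$. Suppose that $\lambda(t)>0$ for some $t$. Then $\lambda>0$ on $(0,t)$ and $(N-1)/(f^2\lambda)(t)\ge\int_0^tf^{-2}=\infty$, which is absurd. So $h_\alpha/f^{N-1}$, extended by zero, is non-increasing on $(0,R)$, and therefore so is $v$.

If $v(r)=v(R)$, then almost every ray is defined on $(0,R)$ and has $h_\alpha/f^{N-1}$ constant. These rays are dense. By properness and Remark \ref{rem-temp}, every point then lies on a ray defined on $(0,R)$. Thus $b$ is an $f$-extremal congruence and Theorem \ref{thm-cone}(ii) applies.
\end{proof}

\section{Curvature bounds}\label{sec-curv}

Recall that an $\RCD(K,N)$ space is a $\mathsf{CD}(K,N)$ space whose Cheeger energy is quadratic.

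\begin{thm}\label{thm-rcd}
In Theorem \ref{thm-cone}(ii), suppose that $X$ is proper. Then $(X,d_X,\n)$ is an $\RCD((N-2)\kappa,N-1)$ space for every value $\kappa$ of $ff''-f'^2$.
\end{thm}
\begin{proof}
\emph{The curvature-dimension condition.} The space $X$ is geodesic. It is non-branching, because short branching geodesics would lift to branching timelike geodesics. Let $\omega\colon X\to\R$ be $1$-Lipschitz. Disintegrate $\n$ over the open transport rays of $\omega$, parametrized by $\rho=\omega$, with conditional measures $\n_\beta$. By the theorem of Cavalletti and Milman \cite{CMi}, extended to locally finite measures in \cite{Li}, it suffices to prove two things for every $\omega$. First, these rays cover almost all of the transport set. Second, almost every $\n_\beta$ has a positive density $y^{N-2}$ with $y''+\kappa y\le0$.

Let $U$ be a smooth solution of $U_t^2-U_\rho^2/f^2=1$, with $U_t>0$ and $U_\rho\ne0$, on a small open diamond in $I\times_f\R$. The map $(t,z)\mapsto(t,\omega(z))$ preserves $\le$ and does not decrease time separations. So $u(t,z):=U(t,\omega(z))$ is steep on a causally convex set. Its rays are the lifts of the gradient lines of $U$ to the sheets $I\times(\text{transport ray})$. The first claim thus follows from the corresponding statement in Theorem \ref{thm-loc}.

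By uniqueness of disintegrations, the conditional measures of $\m$ on the rays of $u$ are smooth positive multiples of restrictions of the $\n_\beta$. So, for almost every $\beta$, the measure $\n_\beta$ locally either vanishes or has a positive semiconcave density. By connectedness of the ray, it has a positive density $y^{N-2}$ throughout. Along a ray of $u$ we then have $h_\alpha=j\,\Psi^{N-2}$, where $\Psi:=f(t)y(\rho)$ and $j$ solves the Jacobi equation $\ddot j=(f''/f)j$. With $\lambda=\dot j/j$ and $\mu=\dot\Psi/\Psi$, inequality \eqref{eq-ray} gives
\[
(N-2)\Big(\frac{\ddot\Psi}\Psi-\frac{f''}f\Big)\le\frac{N-2}{N-1}(\lambda-\mu)^2 .
\]
Let $U$ range over a countable family whose $2$-jets are dense at every point. Then $\lambda$ is arbitrary, and we obtain $\ddot\Psi\le(f''/f)\Psi$ wherever $y$ is twice differentiable. Along a geodesic, $\dot\rho=P/f^2$ and $\dot t^2=1+P^2/f^2$ with a constant $P\ne0$. A direct computation gives
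\[
\ddot\Psi-\frac{f''}f\Psi=\frac{P^2}{f^3}\big(y''+(ff''-f'^2)y\big).
\]
Since $y$ is locally semiconcave, $y''+\kappa y\le0$ in the sense of distributions.

\emph{The Cheeger energy.} Let $\omega$ be Lipschitz on $X$ with compact support. By \eqref{eq-cone} it belongs to $\Lc(\Omega)$, and $\partial_b\omega=0$. Suppose that $\omega$ is $\Lambda$-Lipschitz on an open set, and let $S'=\sqrt{1+\Lambda^2/f^2}$. Then $S(b)+\omega$ is steep over this set, so $1+\Lambda^2/f^2-|\nabla\omega|^2\ge1$ there. Hence $f|\nabla\omega|$ is at most the asymptotic Lipschitz constant $\operatorname{lip}_a\omega$.

Conversely, consider a test plan on $X$ in the sense of \cite{AGS}. Lift its curves $c$ to curves whose time component has derivative $\Lambda':=\Lambda(1+|\dot c|)$ and an independent, uniformly distributed initial value. For large $\Lambda$ and after suitable restriction, the lifts form test plans on $M$. Testing the causal function $b+\eps\omega$ gives, for almost all $t$, curves and parameters,
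\[
\Lambda'+\eps(\omega\circ c)'\ge\sqrt{\Lambda'^2-f(t)^2|\dot c|^2}\,\sqrt{1-\eps^2|\nabla\omega|^2(t,c)}
\]
for all large integers $\Lambda$ and all small $\eps$. Let $\Lambda\to\infty$ with $\eps\Lambda'$ fixed, and optimize over this number. This gives $|(\omega\circ c)'|\le f(t)|\nabla\omega|(t,c)\,|\dot c|$.

Thus the average of $\frac12\int f(t)^2|\nabla\omega|^2(t,\cdot)\dd\n$ over a compact time interval is a quadratic form that lies between the Cheeger energy and $\frac12\int(\operatorname{lip}_a\omega)^2\dd\n$. By \cite{AGS} the Cheeger energy is the $L^2$-relaxation of the latter functional. It is therefore the relaxation of a quadratic form, and so is quadratic.
\end{proof}

\section{Rigidity in synthetic singularity theorems}\label{sec-sing}

In this section $k=K$ is constant. Let $V$ be an achronal Borel set that is \emph{future timelike complete}, i.e., for $x\in I^+(V)$ the closure of $J^-(x)\cap V$ is a compact subset of $V$. Then $\tau_V:=\sup_{p\in V}\tau_p$ is steep on $I^+(V)$, and it is temporal by Remark \ref{rem-temp}. Every point of $I^+(V)$ is the endpoint of a calibrated geodesic from $V$. We say that $V$ has \emph{mean curvature at most $H_0$} if $\limsup_{r\searrow0}\theta_{\tau_V}(\sigma_\alpha(r))\le H_0$ for almost every ray, parametrized by $\tau_V$. For smooth hypersurfaces this is the classical condition; compare \cite{CM1,BKMW}. Let $f$ solve
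\[
(N-1)f''+Kf=0,\qquad f(0)=1,\qquad(N-1)f'(0)=H_0,
\]
and suppose that it has a first positive zero $\ell$. Then \eqref{eq-ray} gives $\theta_{\tau_V}\le\vartheta\circ\tau_V$ and $\tau_V\le\ell$. This is the Hawking theorem of \cite{CM1}. In the same way one obtains the Bonnet--Myers bound $\tau\le\pi$ when $K=N-1$.

\begin{thm}\label{thm-haw}
If $\tau_V$ has a ray $\gamma$ of length $\ell$, then the component of $I^+(V)$ containing $\gamma$ is isomorphic to $(0,\ell)\times_fX$, with $\tau_V$ as time coordinate. The fiber is an $\RCD((N-2)\kappa,N-1)$ space, where $\kappa=-\frac K{N-1}-\frac{H_0^2}{(N-1)^2}$.
\end{thm}

\begin{thm}\label{thm-bm}
If a connected $(N-1,N)$-space $M$ contains a geodesic $\gamma\colon(0,\pi)\to M$, then it is isomorphic to $(0,\pi)\times_{\sin}X$, where $X$ is an $\RCD(-(N-2),N-1)$ space.
\end{thm}

We prove both theorems together. In the first case let $U:=I^+(V)$. In the second let $U:=M$, $\ell:=\pi$ and $f:=\sin$. Put $I:=(0,\ell)$. For $R\in I$ define $b_R^+:=R-\tau(\cdot,\gamma(R))$ on $I^-(\gamma(R))$, and $b_R^+:=\infty$ elsewhere. In the first case let $b_R^-:=\tau_V$. In the second let $b_R^-:=\pi-R+\tau_{\gamma(\pi-R)}$ on $I^+(\gamma(\pi-R))$, and $b_R^-:=-\infty$ elsewhere. As $R\nearrow\ell$ these functions converge monotonically to steep functions $b^\pm\colon U\to[-\infty,\infty]$, and
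\[
b_R^-\le b^-\le b^+\le b_R^+ .
\]
The bounds recalled above give $b^-\le\ell$ and $b^+\ge0$. Both inequalities are strict, because every point of $U$ has chronological predecessors and successors in $U$.

Let $\Omega$ be the union of all geodesics $\sigma$ in $U$, defined on open subintervals of $I$, with $b^+(\sigma(t))=b^-(\sigma(t))=t$. It contains $\gamma$. Write $b$ for the common value of $b^\pm$ on $\Omega$. The first lemma is a version of the timelike co-ray property of \cite{Esc,Gal}.

\begin{lem}\label{lem-coray}
Let $p\in\Omega$, $Q:=b(p)+\tau_p$, and let $z\gg p$ satisfy $Q(z)<\ell$. There are $\delta>0$, a neighborhood $O$ of $z$ and a compact set $B\subseteq U$ such that the following hold for $x\in O$.
\begin{enumerate}[label=(\roman*)]
\item If $R>\ell-\delta$ and $b_R^+(x)<Q(x)+\delta$, then every geodesic from $x$ to $\gamma(R)$ is longer than $\delta$ and stays in $B$ for time $\delta$.
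\item If $b^+(x)<Q(x)+\delta$, then a geodesic defined on $[0,\delta)$ and calibrated by $b^+$ starts at $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B$ be the closed ball of radius $2r$ about $z$, and $O$ the open ball of radius $r$. Choose $r$ so small that $B\subseteq I^+(p)$, $\max_BQ<\ell$, and $Q(y)-Q(x)\ge\Lambda^{-1}d(x,y)$ for $x\le y$ in $B$. Take $\delta$ with $2\delta<r/\Lambda$ and $3\delta<\ell-\max_BQ$. Note that $Q\le b^-\le b_R^+$ on $B$.

In (i) the geodesic has length $R-b_R^+(x)>\delta$. If it leaves $B$, and first reaches distance $2r$ from $z$ at $y$, then
\[
\tau(x,y)=b_R^+(y)-b_R^+(x)\ge Q(y)-Q(x)-\delta>\delta .
\]
For (ii), let $y_R$ be the point reached at time $\delta$, and let $y$ be an accumulation point as $R\nearrow\ell$. Then $\tau(x,y)=\delta$. Let $x'\ne y$ lie on a geodesic from $x$ to $y$. Passing to the limit in $b_R^+(x')\le b_R^+(y_R)-\tau(x',y_R)$ gives $b^+(x')\le b^+(x)+\tau(x,x')$. Steepness gives the reverse inequality.
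\end{proof}

\begin{prop}\label{prop-max}
The set $\Omega$ is open and $b$ is an $f$-extremal congruence.
\end{prop}
\begin{proof}
Let $x_0\in\Omega$ lie on a geodesic $\sigma$ as in the definition of $\Omega$, between points $p$ and $p'$ of $\sigma$. Apply Lemma \ref{lem-coray} with $z=x_0$. Since $b_R^+\le b_R^+(p')-\tau(\cdot,p')$ near $x_0$, the hypothesis of (i) holds on a fixed neighborhood of $x_0$ for all $R$ close to $\ell$. By Remark \ref{rem-temp}, the $b_R^+$ are uniformly Lipschitz and uniformly temporal near $x_0$. The same is true of the $b_R^-$.

Let $O$ be a causally convex neighborhood of $x_0$ on which this holds. We may assume that $b_R^\pm\to b^\pm$ uniformly on $O$, with values in a compact subinterval of $I$. Sturm comparison with a translate of $f$ shows that the expansion of $b_R^+$ is at least $\vartheta(b_R^++\ell-R)$. The corresponding upper bound holds for $b_R^-$. By Lemma \ref{lem-der} and \eqref{eq-ibp} there are $\eps_R\to0$ such that
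\begin{equation}\label{eq-comp}
\begin{aligned}
-\int g(db_R^+,d\eta)\dd\m&\ge\int(\vartheta(b_R^+)-\eps_R)\,\eta\dd\m,\\
-\int g(db_R^-,d\eta)\dd\m&\le\int(\vartheta(b_R^-)+\eps_R)\,\eta\dd\m
\end{aligned}
\end{equation}
for all compactly supported $0\le\eta\in\Lc(O)$. We show by De Giorgi iteration that $b^+=b^-$ near $x_0$.

\emph{Step 1: A Caccioppoli inequality.} Let $s>0$ and $e:=b_R^+-b_R^-\ge0$, where $R$ is so close to $\ell$ that $\eps_R\le s$ and $e<b^+-b^-+s$ on $O$. Constants will not depend on $s$ or $R$. By \eqref{eq-comp},
\[
\int g(de,d\eta)\dd\m\le C\int(e+s)\eta\dd\m .
\]
Form $\|\cdot\|$ with respect to $b_R^-$. Then $\|de\|^2\le-Cg(de,de)$ by \eqref{eq-G}. Take $\eta=\zeta^2\chi(e)$, with $\zeta$ a Lipschitz cutoff and $\chi\ge0$ a non-increasing $C^1$ function. Young's inequality gives
\begin{equation}\label{eq-cac}
\int\zeta^2|\chi'(e)|\,\|de\|^2\dd\m\le C\int\Big(\|d\zeta\|^2\frac{\chi(e)^2}{|\chi'(e)|}+\zeta^2(e+s)\chi(e)\Big)\dd\m .
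\end{equation}

\emph{Step 2: A segment inequality, as in \cite{CC}.} Let $x_1\ll x_0$ be a point of $\sigma$ in $O$. Choose closed balls $A,B\subseteq O$ of radius $2r$ about $x_1$ and $x_0$, with $\tau>0$ on $A\times B$. By Theorem \ref{thm-loc} and non-branching, almost every $(x,y)\in A\times B$ is joined by a unique geodesic. Let $c_t(x,y)$, $t\in[0,1]$, be its affine parametrization.

Along the rays of $\tau_x$, Sturm comparison gives $h_\alpha(tr')\ge C^{-1}t^{N-1}h_\alpha(r')$. The same holds for $\tau(\cdot,y)$, so
\begin{equation}\label{eq-mcp}
c_t(x,\cdot)_\#\m|_B\le Ct^{-N}\m,\qquad c_t(\cdot,y)_\#\m|_A\le C(1-t)^{-N}\m .
\end{equation}
For $\vphi\in\Lc(O)$ we have $|\frac{d}{dt}\vphi(c_t)|\le C\|d\vphi\|(c_t)$. This follows from Lemma \ref{lem-der}, applied to $\tau_x$ for $t\ge1/2$ and to $-\tau(\cdot,y)$ for $t\le1/2$. Together with \eqref{eq-mcp} it gives
\begin{equation}\label{eq-seg}
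\int_A\int_B|\vphi(c_t(x,y))-\vphi(x)|\dd\m(y)\dd\m(x)\le Ct\int_{J(A,B)}\|d\vphi\|\dd\m .
\end{equation}

\emph{Step 3: Iteration.} Put $s_j:=(1+2^{-j})s$, $r_j:=(1+2^{-j})r$, $S_j:=\{e<s_j\}\cap B_{r_j}(x_1)$ and $\mu_j:=\m(S_j)$. Let $\zeta_j$ be a $C2^j$-Lipschitz cutoff that equals $1$ on $B_{r_{j+1}}(x_1)$ and is supported in $B_{r_j}(x_1)$. The function $\vphi_j:=\zeta_j(s_j-e)_+^2/s^2$ vanishes outside $S_j$ and is at least $4^{-j-1}$ on $S_{j+1}$. By \eqref{eq-cac} with $\chi(e)=(s_j-e)_+^3$ and the Cauchy--Schwarz inequality, $\int\|d\vphi_j\|\dd\m\le C2^j\mu_j$.

Suppose that $\mu_0$ is small. Let $t:=(C'\mu_j)^{1/N}\le1$ with $C'$ a large constant. By \eqref{eq-mcp}, for almost every $x$ we have $c_t(x,y)\notin S_j$ for at least half of the points $y\in B$. So \eqref{eq-seg} gives
\[
\mu_{j+1}\le C8^j\mu_j^{1+1/N}.
\]
If $\mu_0$ is below a constant $\mu_*>0$, this forces $\mu_j\to0$. That is impossible, because $e(x_1)<s$. Hence $\m(\{b^+-b^-<2s\}\cap A)\ge\mu_*$ for all $s$. So $A_0:=\{b^+=b^-\}\cap A$ has positive measure.

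Now use \eqref{eq-cac} with $\chi(e)=(e+s)^{-1}$. It shows that $\vphi=\log(e+s)$ satisfies $\int_{J(A,B)}\|d\vphi\|\dd\m\le C$. On $A_0$ we have $\vphi\le\log2s$. Hence \eqref{eq-seg} with $t=1$ gives
\[
\m(A_0)\int_B\log\frac{b^+-b^-+s}{2s}\dd\m\le C .
\]
Letting $s\to0$ we find that $b^+=b^-$ near $x_0$.

\emph{Step 4: The expansion.} From every point near $x_0$, Lemma \ref{lem-coray}(ii) provides a future directed calibrated geodesic of fixed length. Its time dual, or the geodesic from $V$, provides a past directed one. These curves are equi-Lipschitz, so after shortening they stay in a compact neighborhood of $x_0$ inside the interior of $\{b^+=b^-\}$. Thus $\Omega$ is open and $b$ is a congruence.

The bounded functions $g(db,db_R^\pm)=\partial_bb_R^\pm$ are at least $1$, and their averages over orbit segments near $x_0$ tend to $1$. So they tend to $1$ in $L^1_{\mathrm{loc}}$. By \eqref{eq-G}, $\|d(b_R^\pm-b)\|\to0$ in $L^2_{\mathrm{loc}}$. Passing to the limit in \eqref{eq-comp} and comparing with \eqref{eq-theta} gives $\theta_b=\vartheta\circ b$.
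\end{proof}

Let $\Omega_c\supseteq\gamma$ be the union of the orbits that are defined on all of $I$.

\begin{lem}\label{lem-glob}
Every geodesic in $U$ that meets $\Omega_c$ is contained in $\Omega_c$.
\end{lem}
\begin{proof}
\emph{Step 1: Extension of orbits.} Let $\sigma\colon[t_0,t_1)\to\Omega$, $t_1<\ell$, be part of an orbit and lie in a compact subset of $U$. Since $\le$ is a closed partial order, $\sigma$ has a limit $z$. Apply Lemma \ref{lem-coray}(ii) with $p=\sigma(t_0)$ and $x=\sigma(t)$, for $t$ close to $t_1$. Along the resulting geodesic $b^-\ge b^+$ by steepness, so it lies in $\Omega$. Hence the orbit extends beyond $t_1$.

In the setting of Theorem \ref{thm-bm} the time dual holds as well. In the setting of Theorem \ref{thm-haw}, steepness of $b^+$ gives $b^+=b^-$ along the geodesic from $V$ to any point of $\Omega$. So there all orbits extend down to $b=0$.

\emph{Step 2: Geodesics in $\Omega$.} Let $\sigma$ be a geodesic in $\Omega$, reparametrized by conformal time $r=\xi(b)$. Note that $\xi(t)\to\infty$ as $t\nearrow\ell$. Write $[\lambda,r]$ for the point at conformal time $\lambda$ on the orbit of $\sigma(r)$. The local metrics of Theorem \ref{thm-cone}(i) are determined by $\tau$, so overlapping boxes assign the same distance to nearby orbits. For these metrics the orbit of $\sigma(r)$ is locally $1$-Lipschitz in $r$, by \eqref{eq-cone}. Consequently, wherever they are defined,
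\begin{equation}\label{eq-slant}
r\mapsto[\lambda+2r,r]\ \text{ and }\ r\mapsto[\lambda-2r,r]
\end{equation}
are future and past directed timelike curves, respectively.

Given $r_0$, choose $\eps$ such that $[\lambda,r]$ is defined for $|r-r_0|<\eps$ and $|\lambda-r_0|<5\eps$. Let $r_1,r_2$ be within $\eps$ of $r_0$, and suppose that $\sigma(r_1)\in\Omega_c$. For $r$ between $r_1$ and $r_2$ consider
\[
c_\lambda(r):=[\lambda-2|r-r_1|,r].
\]
The set of $\lambda\ge r_0$ for which this curve is defined is an interval $[r_0,\lambda_*)$. Suppose that $\lambda_*<\infty$. By \eqref{eq-slant}, $c_{r_0}(r)\le c_\lambda(r)\le[\lambda_*,r_1]$ for all $\lambda$ in this interval. By Step 1, $c_{\lambda_*}$ is then defined, a contradiction.

So the orbit of $\sigma(r_2)$ extends up to $b=\ell$. It also extends down to $b=0$, by Step 1 or by the time-dual argument. Thus membership in $\Omega_c$ is locally constant along $\sigma$.

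\emph{Step 3: No exit from $\Omega$.} Follow a geodesic $\sigma$ in $U$ from a point of $\Omega_c$, in either direction, and suppose that it has a first point $z\notin\Omega$. By Step 2 all points before $z$ lie in $\Omega_c$. Since $b^-(z)<\ell$ and $b^+(z)>0$, the values of $b$ along $\sigma$ converge to some $t_*\in I$. Put $r_*:=\xi(t_*)$, take $\eps>0$ small, and let $\xi(t^\pm)=r_*\pm\eps$.

By \eqref{eq-slant}, as $r\to r_*$ the points $[r_*\pm\eps,r]$ stay in the compact diamond between $[r_*-2\eps,r_1]$ and $[r_*+2\eps,r_1]$, for a fixed $r_1$ close to $r_*$. Let $z^\pm$ be accumulation points. Then $\tau(z^-,z)=t_*-t^-$ and $\tau(z,z^+)=t^+-t_*$. Join $z^-$, $z$ and $z^+$ by geodesics to form a curve $c\colon[t^-,t^+]\to U$. For $t^-<t<t^+$, steepness and continuity of $\tau$ give
\[
b^+(c(t))\le t^+-\tau(c(t),z^+)\le t\le t^-+\tau(z^-,c(t))\le b^-(c(t)).
\]
So equality holds throughout, $c$ is calibrated, and $z\in\Omega$. This is a contradiction.
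\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-haw} and \ref{thm-bm}]
The set $U$ is causally convex. By Lemma \ref{lem-glob}, every point of $U$ that is chronologically related to a point of $\Omega_c$ lies in $\Omega_c$. In particular $\Omega_c$ is open. If $y\in U$ lies in its closure, choose $z\ll y$ in $U$. Then $I^+(z)$ meets $\Omega_c$, so $z\in\Omega_c$ and hence $y\in\Omega_c$. Thus $\Omega_c$ contains the component of $U$ through $\gamma$. This component is causally convex, so by Proposition \ref{prop-max} and Theorem \ref{thm-cone}(ii) it is isomorphic to $I\times_fX$.

It remains to see that $X$ is proper. Since conformal time is unbounded above, a closed ball in a level set of $b$ lies in the causal past of a single point. In Theorem \ref{thm-bm} it also lies in the causal future of a point. In Theorem \ref{thm-haw} it lies in the causal future of a compact subset of $V$, by future timelike completeness. In both cases it is compact. Finally, $ff''-f'^2$ is constant, equal to $-1$ and to $\kappa$ respectively, and Theorem \ref{thm-rcd} completes the proof.
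\end{proof}

\section{Conclusion and outlook}

For $(k,N)$-spaces we have obtained the following results:
\begin{itemize}
\item Equality in the Raychaudhuri inequality, with an expansion that depends only on time, determines the time separation and the causal relation as well as the measure.
\item One geodesic of extremal length in the Hawking or the Bonnet--Myers theorem forces a generalized cone, and so does extremal volume growth at a spatially closed big bang.
\item The fibers of these cones are $\RCD$ spaces with the curvature and dimension bounds of the smooth models.
\end{itemize}
The following questions are not addressed here:
\begin{itemize}
\item How far can (A3) be weakened? It enters both through the calculus of Section \ref{sec-calc} and through the uniform ellipticity in Proposition \ref{prop-max}.
\item Is there a version of Proposition \ref{prop-key} for arbitrary congruences, with an error controlled by the defect in \eqref{eq-ray}? This would amount to a synthetic Raychaudhuri inequality with shear term.
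\end{itemize}

\end{document}
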